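# Smooth boundary control of quantum circuits: a necessary and sufficient condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Schrödinger equation on a quantum circuit, controlled only through the phases in its quasi-δ boundary conditions. Earlier controllability theorems for this system use discontinuous controls and piecewise weak solutions. We prove that on every compact metric graph the system is approximately controllable by smooth controls if and only if its Hamiltonians have no nontrivial common reducing subspace. In that case every unitary operator can be approximated, with strong solutions and arbitrarily slow controls. No non-resonance condition is needed. In higher dimensions the same holds under a spectral condition much weaker than rational independence of the gaps. For graphs we also give an explicit test. The main tool is a classification theorem for closed unitary groups, which also gives a necessary and sufficient condition for bilinear control of a particle in a box.

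## 1. Introduction

Inner products are antilinear in the first argument. The unitary group $\mathcal U(\mathcal H)$ carries the strong topology, in which it is a topological group. A family of self-adjoint or unitary operators is *irreducible* if no orthogonal projection other than $0$ and $1$ commutes with all its members.

### 1.1 The problem

Let $\Omega$ be a compact Riemannian manifold with Lipschitz boundary and finitely many components, called wires. Fix

- a closed subspace $\mathcal V$ with $H^1_0(\Omega)\subset\mathcal V\subset H^1(\Omega)$;
- a bounded Hermitian form $\beta$ on $L^2(\partial\Omega)$;
- a real function $\Theta\in C^\infty(\Omega)$.

For $u\in\mathbb R$, let $H(u)$ be the self-adjoint operator on $\mathcal H=L^2(\Omega)$ with form

$$\mathfrak q_u[\psi]=\|d\psi\|^2+\beta\big[e^{-iu\Theta}\psi|_{\partial\Omega}\big],\qquad \psi\in\mathcal V_u:=e^{iu\Theta}\mathcal V .$$

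This is the Laplacian with $u$-dependent boundary conditions. It depends on $\Theta$ only through $\Theta|_{\partial\Omega}$. The quasi-δ boundary control systems of [1, 2] are the case in which $\mathcal V$ expresses continuity across the junctions, $\beta$ is the δ-coupling, and $\Theta$ is constant on each junction face.

For $\dim\Omega=1$, a quasi-δ system lives on a compact metric graph; loops and multiple edges are allowed. Let $B_v$ be the set of edge-ends at the vertex $v$. For $b\in B_v$, let $\psi_b$ be the boundary value, $\psi_b'$ the derivative into the edge, and $\chi_b$ the value of $\Theta$. Then $H(u)=-d^2/dx^2$ with the vertex conditions

$$e^{-iu\chi_b}\psi_b=:\psi(v)\ \text{ is independent of } b\in B_v,\qquad \sum_{b\in B_v}e^{-iu\chi_b}\psi_b'=\alpha_v\psi(v), \tag{1}$$

where $\alpha_v\in\mathbb R$. We also allow Dirichlet conditions at vertices of degree one.

Fix an interval $I$ of positive length. A *smooth control* is a function $\gamma\in C^\infty([0,T];I)$, for some $T>0$. The equation

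$$i\dot\psi(t)=H(\gamma(t))\psi(t) \tag{2}$$

has a strong solution for each initial state in $\operatorname{dom}H(\gamma(0))$; see §4. We write $U_\gamma$ for its unitary propagator from time $0$ to time $T$.

The substitution $\phi=e^{-i\gamma\Theta}\psi$ turns (2) into the *induction system* of [1, 2], with magnetic potential $\gamma\,d\Theta$ and electric potential $\dot\gamma\,\Theta$. Our results therefore apply to that system too.

### 1.2 Previous results

The main theorem of Balmaseda's thesis [1, §7.2] gives approximate controllability of quasi-δ systems with piecewise linear controls and piecewise weak solutions. The error is measured in the norm dual to the form norm. The proof uses the theorem of Chambrion, Mason, Sigalotti and Boscain [5]. It assumes that the gaps $\lambda_{j+1}-\lambda_j$ of the drift are rationally independent and that $\langle\varphi_{j+1},\Theta\varphi_j\rangle\ne0$ for its eigenfunctions.

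Balmaseda, Lonigro and Pérez-Pardo [2] obtain approximation in the $L^2$ norm, still with controls that may jump and with piecewise weak solutions. To my knowledge this is the best previous result for (2). Both works leave smooth controls and strong solutions open: see the last remark of [1, §7.2], and [2, §6]. The later papers [3, 4] concern stability and control by form perturbations on a fixed form domain; the general theorems of [4] assume a non-resonant connectedness chain.

The jumps matter. The controls in [1] are sawtooth functions, and it is $\phi$ that is kept continuous. At a jump of size $c$, the state $\psi$ is therefore multiplied by $e^{ic\Theta}$ throughout the wires. This operation depends on the interior values of $\Theta$, which do not occur in (2). A criterion for smooth controls must have a different form.

For bilinear systems $i\dot\psi=(H+uB)\psi$ with discrete spectrum, the general results that I know are sufficient conditions. They include rationally independent gaps [5], non-resonant connectedness chains [6], and Lie-algebraic conditions [7, 8]. For bilinear control on graphs see [9].

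### 1.3 New results

Let $H$ be self-adjoint and bounded below, with compact resolvent, on an infinite-dimensional Hilbert space. List its eigenvalues with multiplicity as $\lambda_1\le\lambda_2\le\cdots$. Given a finite set $F\subset\mathbb R$, join the indices $j,k$ when $\lambda_j-\lambda_k\in F\cup(-F)\cup\{0\}$. Call the connected components *$F$-clusters*.

**Definition.** $H$ has *resonances bounded by $M$* if, for every finite $F$, all but finitely many indices lie in $F$-clusters with at most $M$ elements. It has *bounded resonances* if this holds for some $M$.

This allows multiple eigenvalues and infinitely repeated gaps. It holds for every compact quantum graph, and whenever the gaps are rationally independent (Lemma 5).

**Theorem 1.** Suppose that $\dim\Omega=1$, or more generally that $H(u_*)$ has bounded resonances for some $u_*\in I$. The following are equivalent.

(a) The family $\{H(u):u\in I\}$ is irreducible.

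(b) For all unit vectors $\psi_0,\psi_1$ and all $\varepsilon>0$, some smooth control satisfies $\|U_\gamma\psi_0-\psi_1\|<\varepsilon$.

(c) For all $u_0,u_1\in I$, $k\ge1$ and $r>0$, the propagators of the smooth controls satisfying

$$\gamma=u_0\text{ near }0,\qquad \gamma=u_1\text{ near }T,\qquad \|\gamma^{(j)}\|_\infty<r\quad(1\le j\le k) \tag{3}$$

are dense in $\mathcal U(\mathcal H)$.

On graphs, condition (a) can be made explicit. Put $C_v=\{\chi_b:b\in B_v\}$, and call $v$ *active* if $C_v$ has at least two elements. At inactive vertices, (1) does not depend on $u$. A *dark state* is a nonzero solution of $-\psi''=\lambda\psi$ that satisfies the vertex conditions at the inactive vertices and, at every active vertex $v$,

$$\psi_b=0\quad(b\in B_v),\qquad \sum_{b\in B_v,\ \chi_b=c}\psi'_b=0\quad(c\in C_v). \tag{4}$$

**Theorem 2.** Consider (1) on a connected compact metric graph. Suppose that the sets $C_v$ of distinct active vertices are not translates of one another. (This is automatic if only one vertex is active.) Then (a)–(c) hold if and only if there is no dark state.

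In particular, take any connected graph with a vertex of degree at least two. For all $(\chi_b)$ outside a finite union of hyperplanes, (c) holds **for all edge lengths and all couplings $\alpha_v$**.

Both theorems rest on the following classification.

**Theorem 3.** Let $H$ have resonances bounded by $M$. Let $\mathcal K\ni H$ be a family of self-adjoint operators, all with domain $\operatorname{dom}H$. Let $G$ be the closed group generated by the $e^{itK}$, $K\in\mathcal K$, $t\in\mathbb R$. If $G$ is irreducible, then either

(i) $G=\mathcal U(\mathcal H)$; or

(ii) $\mathcal H\cong\mathcal H'\otimes\mathbb C^m$ with $2\le m\le M$, and every element of $G$ has the form $g'\otimes g''$.

For bilinear systems with growing gaps, this removes all non-resonance assumptions.

**Corollary 4.** Let $H$ have simple eigenvalues with $\lambda_{j+1}-\lambda_j\to\infty$, and an orthonormal eigenbasis $(\varphi_j)$. Let $B$ be symmetric, and let $\delta>0$ be such that $\delta B$ has $H$-bound less than one. Consider $i\dot\psi=(H+uB)\psi$ with piecewise constant controls taking the values $0$ and $\delta$.

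The system is approximately controllable if and only if the graph on $\mathbb N$ with edges $\{(j,k):\langle\varphi_j,B\varphi_k\rangle\neq0\}$ is connected. In that case its propagators are dense in $\mathcal U(\mathcal H)$.

In particular, for real $\mu\in L^2(0,\pi)$, the equation $i\dot\psi=-\psi''+u(t)\mu\psi$ with Dirichlet conditions is approximately controllable if and only if

$$\gcd\Big\{n\ge1:\int_0^\pi\mu(x)\cos nx\,dx\ne0\Big\}=1 .$$

Two limitations should be stated. In dimension at least two, Theorem 1 retains a spectral hypothesis. Also, no upper bound on the control time is obtained.

The averaging in §3.2 follows ideas of [6, 7]. The use of recurrence and of the Lie algebra of a strongly closed group follows [8]. The main new steps are a polynomial-identity argument that produces finite-rank generators (§3.4), and a locality argument that allows smooth, slow controls (§4).

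## 2. Bounded resonances

**Lemma 5.**

1. If $\lambda_{j+M}-\lambda_j\to\infty$, the resonances are bounded by $M$.
2. If the gaps $\lambda_{j+1}-\lambda_j$ are rationally independent, the resonances are bounded by $1$.
3. If $\Omega$ consists of $N$ intervals, every $H(u)$ has resonances bounded by $3N$.

*Proof.* (1) Choose $R$ with $F\subset[-R,R]$. If the cluster of $j$ has more than $M$ elements, it has a connected subset of $M+1$ elements containing $j$. Let $i$ be the least index in this subset. Then $\lambda_{i+M}-\lambda_i\le MR$ and $\lambda_j\le\lambda_i+MR$. The first inequality bounds $i$, and the second then bounds $j$.

(2) The eigenvalues are simple, and a nonzero difference $\lambda_j-\lambda_k$ determines $(j,k)$. So only finitely many pairs of distinct indices are joined.

(3) Let $\mu_j$ be the Dirichlet eigenvalues of the disjoint intervals. The space $H_0^1$ has codimension at most $2N$ in $\mathcal V_u$, so min–max gives $\mu_{j-2N}\le\lambda_j\le\mu_j$ for $j>2N$. Two of the numbers $\mu_j,\dots,\mu_{j+N}$ come from the same interval, whose eigenvalues are $(\pi n/\ell)^2$. Hence

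$$\lambda_{j+3N}-\lambda_j\ge\mu_{j+N}-\mu_j\to\infty .\qquad\square$$

## 3. Proof of Theorem 3

Throughout this section $G$ is irreducible.

### 3.1 A graded Lie algebra

Let $(\varphi_j)$ be an orthonormal eigenbasis of $H$, and let $D$ be its algebraic span. Put $E_\lambda=\ker(H-\lambda)$, with orthogonal projection $P_\lambda$. Every $H$-invariant subspace of $D$ is the sum of its intersections with the $E_\lambda$.

Let $\mathcal E_\omega$ be the space of linear maps $X:D\to D$ with $XE_\lambda\subset E_{\lambda+\omega}$ for all $\lambda$. The algebraic sum $\mathcal E=\bigoplus_{\omega\in\mathbb R}\mathcal E_\omega$ is a $*$-algebra. We have $\mathcal E_\omega^*=\mathcal E_{-\omega}$ and $[H,X]=\omega X$ for $X\in\mathcal E_\omega$.

The *finite matrices* are the operators with finitely many nonzero entries in the basis $(\varphi_j)$. They form a two-sided ideal of $\mathcal E$.

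An *$F$-block* is the span of the $\varphi_j$ indexed by one $F$-cluster. The spectral hypothesis gives the following property.

> **(B)** Any finite subset of $\mathcal E$ is block diagonal with respect to the $F$-blocks, for some finite $F$. All these blocks are finite-dimensional, and all but finitely many have dimension at most $M$.

In particular, Hermitian elements of $\mathcal E$ are essentially self-adjoint on $D$, and their exponentials are computed block by block. Define

$$\mathfrak g=\{X\in\mathcal E: X^*=-X,\ e^{tX}\in G\text{ for all }t\in\mathbb R\},\qquad \mathfrak L=\mathfrak g+i\mathfrak g .$$

The Lie product and commutator formulas hold on each block, and hence strongly. Thus $\mathfrak g$ is a real Lie algebra. Consequently $\mathfrak L$ is a complex Lie algebra, closed under adjoints, whose skew-Hermitian part is $\mathfrak g$. Since $H\in\mathfrak L$, we have $\mathfrak L=\bigoplus_\omega\mathfrak L_\omega$, where $\mathfrak L_\omega=\mathfrak L\cap\mathcal E_\omega$.

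### 3.2 The Lie algebra generates the group

**Lemma 6.** The group generated by $\exp\mathfrak g$ is dense in $G$. The only $\mathfrak L$-invariant subspaces of $D$ are $0$ and $D$.

*Proof.* Call a self-adjoint operator $A$ a *generator* if $e^{itA}\in G$ for all $t$. We use two standard facts [11, Theorems VIII.21, VIII.25, VIII.30].

- By Trotter's formula, a sum of two generators is a generator if it is self-adjoint.
- If generators $A_n$ converge pointwise to a self-adjoint $A$ on a common core, then $e^{itA_n}\to e^{itA}$, so $A$ is a generator.

Let $K\in\mathcal K$. By the closed graph theorem, the graph norms of $K$ and $H$ are equivalent. In particular $D$ is a core for $K$, and $\|K\psi\|\le C(\|H\psi\|+\|\psi\|)$ for some $C>0$.

The generators $K(s)=e^{isH}Ke^{-isH}$ satisfy the same bound. Put $\eta=1/(2C)$. By the Kato–Rellich theorem and induction, every finite sum

$$H+\sum_l c_lK(s_l),\qquad c_l\in\mathbb R,\quad\sum_l|c_l|\le\eta, \tag{5}$$

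is a generator with domain $\operatorname{dom}H$.

Define $K_\omega\in\mathcal E_\omega$ by $K_\omega\varphi=P_{\lambda+\omega}K\varphi$ for $\varphi\in E_\lambda$. For such $\varphi$ we have $K(s)\varphi=e^{is(H-\lambda)}K\varphi$. Expanding $K\varphi$ in eigenvectors gives, in norm,

$$\lim_{T\to\infty}\frac1T\int_0^T\cos(\omega s-\theta)K(s)\varphi\,ds=\tfrac12\big(e^{i\theta}K_\omega+e^{-i\theta}K_{-\omega}\big)\varphi .$$

Using Riemann sums and a diagonal sequence, we see that

$$H+\tfrac\eta2\big(e^{i\theta}K_\omega+e^{-i\theta}K_{-\omega}\big)$$

is a pointwise limit on $D$ of operators (5). It is a Hermitian element of $\mathcal E$, so its closure is a generator. Subtracting $H$ and taking $\theta=0,\pi/2$ gives $K_\omega\in\mathfrak L$.

Let $F_n$ be finite symmetric sets increasing to the set of all eigenvalue differences. The Hermitian elements $\sum_{\omega\in F_n}K_\omega$ of $\mathfrak L$ converge pointwise to $K$ on $D$. Their unitary groups therefore converge to $e^{itK}$. This proves the first assertion.

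Let $N\ne0$ be an $\mathfrak L$-invariant subspace of $D$. By (B) it is invariant under $\exp\mathfrak g$. Its closure is then $G$-invariant, so $N$ is dense. Since $N=\bigoplus_\lambda (N\cap E_\lambda)$, we get $N=D$. $\square$

### 3.3 Arbitrarily large energy transfers

**Lemma 7.** For every nonzero $v\in D$, there are arbitrarily large $\omega$ with $\mathfrak L_\omega v\ne0$.

*Proof.* Otherwise $\mathfrak Lv$ lies in a spectral subspace of bounded energy, and is finite-dimensional. Then $\mathfrak a=\{X\in\mathfrak L:Xv=0\}$ has finite codimension. Let $X_1,\dots,X_p$ be a basis of a complement.

Order a basis of $\mathfrak L$ with the $X_i$ first and a basis of $\mathfrak a$ last. By the Poincaré–Birkhoff–Witt theorem, the $\mathfrak L$-module generated by $v$ is spanned by the vectors $X_1^{a_1}\cdots X_p^{a_p}v$. By (B) this span is finite-dimensional. This contradicts Lemma 6. $\square$

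### 3.4 A nonzero finite matrix

Let $\mathfrak F$ be the ideal of $\mathfrak L$ consisting of its finite matrices. We use two classical results.

- **Burnside's theorem.** A unital algebra of operators acting irreducibly on a finite-dimensional complex space $W$ equals $\operatorname{End}W$.
- **The Amitsur–Levitzki theorem** [12]. The polynomial $s_{2n}(x_1,\dots,x_{2n})=\sum_\sigma\operatorname{sgn}(\sigma)\,x_{\sigma(1)}\cdots x_{\sigma(2n)}$ vanishes identically on $M_d(\mathbb C)$ if and only if $d\le n$.

**Lemma 8.** $\mathfrak F\ne0$.

*Proof.* **Step 1: a large irreducible module.** Let $\Sigma\subset\mathfrak L$ be a finite set that contains $H$ and is closed under adjoints. Write $\mathcal A_\Sigma$ for the unital associative algebra it generates. Put $E=E_{\lambda_1}$.

The subspaces $\{P_{\lambda_1}A|_E:A\in\mathcal A_\Sigma\}$ of $\operatorname{End}E$ increase with $\Sigma$. Since $E$ is finite-dimensional, we can choose $\Sigma$ so that this subspace is the largest one. Lemma 6 then gives $P_{\lambda_1}\mathcal A_\Sigma v=E$ for every nonzero $v\in E$. As $\mathcal A_\Sigma v$ is $H$-invariant,

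$$E\subset\mathcal A_\Sigma v\qquad(0\ne v\in E). \tag{6}$$

By Lemma 6 again, we can enlarge $\Sigma$ so that $V=\mathcal A_\Sigma E$ has dimension greater than $M^3$. By (B), $V$ is finite-dimensional.

The set $\Sigma$ acts irreducibly on $V$. Indeed, an invariant subspace gives an orthogonal decomposition $V=V'\oplus V''$ into invariant subspaces. Both are $H$-invariant, so one of them meets $E$ nontrivially. By (6), that one equals $V$.

**Step 2: a large irreducible subquotient of the adjoint action.** Choose $F$ as in (B) for $\Sigma$. By Lemma 7, $\mathfrak L V$ is not contained in a finite sum of blocks. Hence there is an $F$-block $C$, with $\dim C\le M$ and orthogonal projection $P_C$, such that the map

$$\pi:\mathfrak L\to\operatorname{Hom}(V,C),\qquad \pi(Y)=P_CY|_V$$

is nonzero.

Let $X\in\Sigma$ act on $\operatorname{Hom}(V,C)$ by $X\cdot T=X|_C\,T-T\,X|_V$. Then $\pi([X,Y])=X\cdot\pi(Y)$. Choose a minimal nonzero invariant subspace $W\subset\pi(\mathfrak L)$.

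The common kernel of the maps in $W$ is $\Sigma$-invariant, because $TXv=XTv-(X\cdot T)v$. It is a proper subspace of $V$, so it is zero. Each map in $W$ has rank at most $M$. Therefore $\dim V\le M\dim W$, and

$$\dim W>M^2. \tag{7}$$

**Step 3: the polynomial identity.** Let $\mathcal B$ be the unital algebra of operators on $\mathfrak L$ generated by the $\operatorname{ad}X$, $X\in\Sigma$. It preserves $\ker\pi$ and induces an irreducible action on $W$. By Burnside's theorem, its image is $\operatorname{End}W$.

Put $n=M^2$. By (7) and the Amitsur–Levitzki theorem, there are $b_1,\dots,b_{2n}\in\mathcal B$ and $Y\in\mathfrak L$ with

$$Z:=s_{2n}(b_1,\dots,b_{2n})\,Y\ne0 .$$

Apply (B) to $\Sigma\cup\{Y\}$, and let $C'$ be one of the resulting blocks with $\dim C'\le M$. The restriction $Z|_{C'}$ is computed by the same formula, with $\operatorname{ad}X$ replaced by $\operatorname{ad}(X|_{C'})$ and $Y$ by $Y|_{C'}$. The operators $\operatorname{ad}(X|_{C'})$ act on $\operatorname{End}C'$, which has dimension at most $n$. So $Z|_{C'}=0$ by the Amitsur–Levitzki theorem.

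Thus $Z$ vanishes on all but finitely many blocks, and $0\ne Z\in\mathfrak F$. $\square$

### 3.5 The alternative

Let $\mathcal R$ be the associative algebra, without unit, generated by $\mathfrak F$. Its norm closure $\overline{\mathcal R}$ is a nonzero $C^*$-algebra of compact operators.

For $X\in\mathfrak g$ and $Z\in\mathfrak F$, we have $e^XZe^{-X}=\sum_k(\operatorname{ad}X)^kZ/k!$. By (B), the terms lie in a finite-dimensional subspace of $\mathfrak F$. Hence $\exp\mathfrak g$ normalises $\mathcal R$. For compact $A$, the map $g\mapsto gAg^{-1}$ is continuous from the strong topology to the norm topology. By Lemma 6, $G$ therefore normalises $\overline{\mathcal R}$.

The structure theorem for $C^*$-algebras of compact operators [13, §I.10] gives

$$\mathcal H=\mathcal H_0\oplus\bigoplus_\alpha(\mathcal H_\alpha\otimes\mathbb C^{m_\alpha}),\qquad \overline{\mathcal R}=0\oplus\bigoplus_\alpha\big(\mathbb K(\mathcal H_\alpha)\otimes1\big).$$

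Here the $m_\alpha$ are finite and $\mathbb K$ denotes the compact operators. A normalising unitary preserves $\mathcal H_0$ and permutes the other summands, which correspond to the minimal closed ideals. A strongly continuous one-parameter group cannot permute orthogonal subspaces nontrivially. So every summand is $G$-invariant, and irreducibility gives

$$\mathcal H=\mathcal H'\otimes\mathbb C^m,\qquad\overline{\mathcal R}=\mathbb K(\mathcal H')\otimes1 .$$

**The case $m\ge2$.** The group $G$ normalises the commutant $1\otimes M_m(\mathbb C)$. Automorphisms of $M_m(\mathbb C)$ are inner, so each element of $G$ is a product $g'\otimes g''$.

We record a consequence. If $K$ is self-adjoint and $e^{itK}\in G$ for all $t$, then

$$K=K'\otimes1+1\otimes h \tag{8}$$

with $K'$ and $h$ self-adjoint. Indeed, the induced continuous group of automorphisms of $M_m(\mathbb C)$ is conjugation by some $e^{ith}$. Then $e^{itK}(1\otimes e^{-ith})$ is a unitary group commuting with $1\otimes M_m(\mathbb C)$.

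Apply (8) to $H$, and let $F$ be the set of differences of eigenvalues of $h$. Every $F$-cluster has at least $m$ elements. Hence $m\le M$, and (ii) holds.

**The case $m=1$.** Choose a Hermitian $a\in\mathcal R$ at distance less than $1/2$ from a rank-one projection. Its largest eigenvalue is simple and nonzero. The corresponding spectral projection $|v\rangle\langle v|$ is a polynomial in $a$ without constant term, so it belongs to $\mathcal R$.

The subspace $N=\mathcal Rv\subset D$ is dense in $\mathcal H$, and $|v\rangle\langle x|\in\mathcal R$ for every $x\in N$.

Let $L\subset N$ be finite-dimensional. The operators $|v\rangle\langle x|$, $x\in L$, are linear combinations of products of elements of one finite set $\mathcal Z\subset\mathfrak F$.

The range of any $Y\in\mathfrak L_\omega$ lies at energies at least $\lambda_1+\omega$. By Lemma 7, we can therefore choose $Y\in\mathfrak L$ with

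$$w:=Yv\ne0,\qquad w\perp L,\qquad ZY=0\quad(Z\in\mathcal Z).$$

For $Z_1,\dots,Z_k\in\mathcal Z$, it follows that

$$YZ_1\cdots Z_k=[\cdots[[Y,Z_1],Z_2],\dots,Z_k]\in\mathfrak L .$$

Consequently $|w\rangle\langle x|\in\mathfrak L$ for all $x\in L$. These operators and their adjoints generate $\mathfrak{sl}(L\oplus\mathbb Cw)$. Thus $G$ contains $SU(L\oplus\mathbb Cw)$, acting as the identity on the orthogonal complement. In particular, every unitary of $L$ is the restriction of an element of $G$.

So $G$ maps any finite orthonormal family in $N$ to any other of the same size. Since $N$ is dense and $G$ is closed, $G=\mathcal U(\mathcal H)$. This proves Theorem 3. $\square$

## 4. Proof of Theorem 1

We use three properties of the system.

**(P1)** Each $H(u)$ is bounded below and has compact resolvent.

This follows from Rellich's theorem and the trace inequality $\|\psi\|^2_{L^2(\partial\Omega)}\le\epsilon\|d\psi\|^2+C_\epsilon\|\psi\|^2$.

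**(P2)** There are a dense subspace $\mathcal C$ and a map $S:\mathcal C\to\mathcal C$ such that every $H(u)$ extends $S$.

Take $\mathcal C=C_c^\infty(\operatorname{int}\Omega)$ and let $S$ be the Laplacian.

**(P3)** Every smooth control has a unitary propagator $U(t,s)$ that maps $\operatorname{dom}H(\gamma(s))$ onto $\operatorname{dom}H(\gamma(t))$. For initial states in the domain, the trajectories are $C^1$ in $\mathcal H$ and solve (2).

Kisyński's theorem [10, Theorem 8.1], as restated in [1, §4.2] and [3], gives these conclusions for closed Hermitian forms $h_t$ with a common domain and a common lower bound, provided each $t\mapsto h_t(\phi,\phi')$ is $C^2$. Apply it on $\mathcal V$ to

$$h_t[\phi]=\|d\phi+i\gamma(t)\phi\,d\Theta\|^2+\beta[\phi|_{\partial\Omega}]+\dot\gamma(t)\langle\phi,\Theta\phi\rangle,$$

and put $\psi=e^{i\gamma\Theta}\phi$. Strong solutions are unique by conservation of the norm, so propagators multiply under smooth concatenation of controls.

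The next lemma says that, on $\mathcal C$ and for short times, the evolution is independent of the control to all orders.

**Lemma 9.** For every smooth control $\gamma$ of duration $\tau$, every $\psi\in\mathcal C$ and every $p\ge1$,

$$\Big\|U_\gamma\psi-\sum_{l<p}\frac{(-i\tau S)^l}{l!}\psi\Big\|\le\frac{\tau^p}{p!}\|S^p\psi\| .$$

*Proof.* Put $f(t)=\sum_{l<p}(-itS)^l\psi/l!\in\mathcal C$. Then $\|\dot f+iSf\|=t^{p-1}\|S^p\psi\|/(p-1)!$. For any strong solution $\xi(t)$, (P2) gives

$$\frac d{dt}\langle\xi,f\rangle=\langle\xi,\dot f+iSf\rangle .$$

Integrating, $|\langle\xi(\tau),f(\tau)-U_\gamma\psi\rangle|\le\|\xi(\tau)\|\,\tau^p\|S^p\psi\|/p!$. By (P3), the vectors $\xi(\tau)$ are dense. $\square$

Let $G$ now be the closed group generated by the $e^{itH(u)}$, $u\in I$, $t\in\mathbb R$. Fix $k$ and $r$. Let $\mathcal P(u_0,u_1)$ be the closure in $\mathcal U(\mathcal H)$ of the propagators of the controls satisfying (3).

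**Proposition 10.** Every smooth control has $U_\gamma\in G$. Moreover, $\mathcal P(u_0,u_1)=G$ for all $u_0,u_1\in I$.

*Proof.* For $\xi\in\mathcal C$ we have $\|(e^{-isH(u)}-1)\xi\|\le|s|\,\|S\xi\|$. By density, $e^{-isH(u)}\xi\to\xi$ as $s\to0$, uniformly for $u\in I$ and for $\xi$ in any compact subset of $\mathcal H$.

Let $\psi(t)$ be a strong solution on $[0,T]$. Put $\tau=T/n$, $t_l=l\tau$ and $V_l=e^{-i\tau H(\gamma(t_l))}$. Since $\dot\psi$ is uniformly continuous and has compact range,

$$\psi(t_{l+1})-V_l\psi(t_l)=\int_0^\tau\big(\dot\psi(t_l+s)-e^{-isH(\gamma(t_l))}\dot\psi(t_l)\big)\,ds=o(\tau)$$

uniformly in $l$. Summing the errors gives $V_{n-1}\cdots V_0\psi(0)\to\psi(T)$. Hence $U_\gamma\in G$.

It remains to show that $G\subset\mathcal P(u_0,u_1)$. Concatenation gives

$$\mathcal P(u_1,u_2)\,\mathcal P(u_0,u_1)\subset\mathcal P(u_0,u_2).$$

Constant controls give $e^{-itH(u)}\in\mathcal P(u,u)$ for $t>0$. By (P1) and Dirichlet's simultaneous approximation theorem, there are $t_n\to\infty$ with $e^{-it_nH(u)}\to1$. So $e^{-itH(u)}\in\mathcal P(u,u)$ for all real $t$. It therefore suffices to prove that

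$$1\in\mathcal P(u_0,u_1)\qquad\text{for all }u_0,u_1\in I. \tag{9}$$

Fix a smooth $\rho:[0,1]\to[0,1]$ that equals $0$ near $0$ and $1$ near $1$. Now put

$$\tau=n^{-1/(k+1)},\qquad a_l=u_0+\frac ln(u_1-u_0),\qquad \gamma_l(t)=a_{l-1}+\frac{u_1-u_0}{n}\rho(t/\tau)\quad(0\le t\le\tau).$$

The derivatives of $\gamma_l$ of orders $1,\dots,k$ are $O(n^{-1}\tau^{-k})=O(\tau)$. Thus, for large $n$,

$$W_l:=e^{i\tau H(a_l)}U_{\gamma_l}\in\mathcal P(a_{l-1},a_l).$$

Apply Lemma 9 with $p=k+2$, both to $\gamma_l$ and to the constant control $a_l$. For $\psi\in\mathcal C$, this gives

$$\|W_n\cdots W_1\psi-\psi\|\le\sum_{l=1}^n\|W_l\psi-\psi\|\le2n\tau^{k+2}\|S^{k+2}\psi\|=2\tau\|S^{k+2}\psi\|\longrightarrow0 .$$

This proves (9). $\square$

*Proof of Theorem 1.* Clearly (c) implies (b). Since every $U_\gamma$ lies in $G$, (b) implies (a). Assume (a). By Proposition 10, we must show that $G=\mathcal U(\mathcal H)$.

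The operators $H(u)$ have different domains, so we first transport them to a common one. Let

$$\mathcal K=\{U_\gamma^{-1}H(\gamma(T))U_\gamma:\ \gamma\text{ is a smooth control with }\gamma(0)=u_*\}.$$

This family contains $H(u_*)$. By (P3), all its members have domain $\operatorname{dom}H(u_*)$. By Proposition 10, their unitary groups lie in $G$.

Let $\gamma$ go linearly from $u_*$ to $u$ in time $\tau$. Lemma 9 with $p=1$ shows that $U_\gamma\to1$ as $\tau\to0$. Hence $U_\gamma^{-1}e^{itH(u)}U_\gamma\to e^{itH(u)}$. The closed group generated by $\mathcal K$ is therefore exactly $G$, and Theorem 3 applies.

Suppose that alternative (ii) holds. By (8), $H(u)=H'(u)\otimes1+1\otimes h(u)$. For $a\in M_m(\mathbb C)$ and $A=1\otimes a$, we get

$$e^{itH(u)}Ae^{-itH(u)}=1\otimes e^{ith(u)}ae^{-ith(u)} .$$

Take the matrix element between $\phi,\psi\in\mathcal C$ and differentiate at $t=0$:

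$$\langle S\phi,A\psi\rangle-\langle\phi,AS\psi\rangle=\langle\phi,(1\otimes[h(u),a])\psi\rangle .$$

The left side does not depend on $u$, so neither does $[h(u),a]$. Choose for $a$ a rank-one orthogonal projection commuting with $h(u_*)$. Then $A$ is a nontrivial projection commuting with every $H(u)$. This contradicts (a), so $G=\mathcal U(\mathcal H)$. $\square$

**Remark.** The proof used only (P1)–(P3) and the convexity of $I$. It applies unchanged to a convex set $I\subset\mathbb R^d$ of parameters, for instance to independently controlled phases. Also, the control time cannot be arbitrarily small, because $\|U_\gamma\psi-\psi\|\le T\|S\psi\|$ for $\psi\in\mathcal C$.

In any dimension, the following test replaces the coupling assumption of [1].

**Proposition 11.** Suppose that $H(u_*)$ has simple eigenvalues $\lambda_j$, with normalised eigenfunctions $\varphi_j$. Put

$$J_{jk}=\langle d\varphi_j,i\varphi_k\,d\Theta\rangle+\langle i\varphi_j\,d\Theta,d\varphi_k\rangle-i(\lambda_j-\lambda_k)\langle\varphi_j,\Theta\varphi_k\rangle .$$

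If the graph with edges $\{(j,k):J_{jk}\ne0\}$ is connected, then (a) holds.

For $H^2$ eigenfunctions, Green's formula identifies $J_{jk}$ with the boundary current $i\int_{\partial\Omega}\Theta\,(\varphi_k\partial_\nu\bar\varphi_j-\bar\varphi_j\partial_\nu\varphi_k)$.

*Proof.* The form of $e^{-iu\Theta}H(u)e^{iu\Theta}$ is polynomial in $u$ on the fixed space $\mathcal V$. Its resolvent is therefore differentiable in $u$. For nonreal $z$, the product rule gives

$$\frac d{du}\Big|_{u=u_*}\langle\varphi_j,(H(u)-z)^{-1}\varphi_k\rangle=-\frac{J_{jk}}{(\lambda_j-z)(\lambda_k-z)} .$$

A projection $Q$ commuting with all $H(u)$ is diagonal in $(\varphi_j)$. If $Q\varphi_j=\varphi_j$ and $Q\varphi_k=0$, the matrix element vanishes for all $u\in I$, so $J_{jk}=0$. Connectedness forces $Q\in\{0,1\}$. $\square$

## 5. Proof of Theorem 2

A dark state is an eigenvector of every $H(u)$, so its existence contradicts (a). Conversely, assume that there is no dark state; then some vertex is active. Let $Q$ be an orthogonal projection commuting with all $H(u)$, $u\in I$. We show that $Q\in\{0,1\}$.

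We repeatedly use that exponentials $u\mapsto e^{icu}$ with distinct frequencies are linearly independent on $I$.

**Step 1: $Q$ acts on boundary values.** For an active vertex $v$, put

$$w_v(u)=(e^{iu\chi_b})_{b\in B_v},\qquad W_v=\operatorname{span}\{w_v(u):u\in I\}.$$

The space $W_v$ consists of the vectors in $\mathbb C^{B_v}$ that are constant on the level sets of $\chi$. In particular it contains $\mathbf 1_v=(1,\dots,1)$. Set

$$W=\bigoplus_{v\text{ active}}W_v,\qquad\mathcal V_+=\sum_{u\in I}\mathcal V_u,\qquad\mathcal V_-=\bigcap_{u\in I}\mathcal V_u .$$

The space $\mathcal V_+$ consists of the edgewise $H^1$ functions that satisfy the continuity or Dirichlet conditions at inactive vertices and have boundary values in $W$ at the active ones. The boundary-value map $\Gamma:\mathcal V_+\to W$ is onto, with kernel $\mathcal V_-$.

Each $\mathfrak q_u$ is the restriction of the single form

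$$\mathfrak q(g,f)=\int\bar g'f'+\sum_v\frac{\alpha_v}{\deg v}\sum_{b\in B_v}\bar g_bf_b .$$

The projection $Q$ preserves each $\mathcal V_u$ and is symmetric for $\mathfrak q_u$. Hence it preserves $\mathcal V_\pm$, and

$$\mathfrak q(Qg,f)=\mathfrak q(g,Qf)\qquad(g\in\mathcal V_-,\ f\in\mathcal V_+). \tag{10}$$

So $Q$ induces an idempotent $q$ on $W$ with $\Gamma Q=q\Gamma$. For each $u\in I$, the map $q$ preserves $\Gamma\mathcal V_u=\bigoplus_v\mathbb Cw_v(u)$.

**Step 2: $q$ is self-adjoint.** For large $\kappa$, the form $\mathfrak q^\kappa=\mathfrak q+\kappa^2\langle\cdot,\cdot\rangle$ is a complete inner product on $\mathcal V_+$, and $\mathfrak q^\kappa[f]\ge\|f\|^2$.

For $x\in W$, let $\Pi_\kappa x$ be the unique element of $\mathcal V_+$ that has boundary value $x$ and is $\mathfrak q^\kappa$-orthogonal to $\mathcal V_-$. It is also the unique minimiser of $\mathfrak q^\kappa$ on $\Gamma^{-1}(x)$. By (10),

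$$Q\Pi_\kappa=\Pi_\kappa q. \tag{11}$$

Put $f=\sum_bx_be^{-\kappa s_b}\zeta(s_b)$. Here $s_b$ is the distance from the end $b$ along its edge, and $\zeta$ is a fixed smooth cutoff with short support, equal to $1$ near $0$. For $g=f-\Pi_\kappa x\in\mathcal V_-$, integration by parts gives

$$\|g\|^2\le\mathfrak q^\kappa(g,f)=\langle g,-f''+\kappa^2f\rangle .$$

Thus $\|g\|=O(e^{-c\kappa})$ for some $c>0$. It follows that $2\kappa\langle\Pi_\kappa x,\Pi_\kappa y\rangle\to\langle x,y\rangle$ as $\kappa\to\infty$. Together with (11) and $Q=Q^*$, this gives $q=q^*$.

**Step 3: $q$ is a scalar at each vertex.** Let $q_{v'v}:W_v\to W_{v'}$ be a nonzero block of $q$. By Step 1,

$$q_{v'v}w_v(u)=a(u)w_{v'}(u),$$

where $a$ is a nonzero finite sum of exponentials. Every component on the left has its frequencies in $C_v$. So each frequency $\nu$ of $a$ satisfies $\nu+C_{v'}\subset C_v$.

Suppose that $v\ne v'$. By Step 2, the block $q_{vv'}$ is also nonzero, so a translate of $C_v$ lies in $C_{v'}$. The two finite sets are then translates of one another, contrary to the hypothesis.

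For $v=v'$, the inclusion forces $\nu=0$, so $a$ is constant. Hence $q=\bigoplus_v\epsilon_v1_{W_v}$ with $\epsilon_v\in\{0,1\}$.

**Step 4: the scalars agree.** Put $f_v=\Pi_\kappa\mathbf 1_v$. The function $|f_v|$ has the same boundary value and no larger energy, so $f_v\ge0$. Also, $f_v''=\kappa^2f_v$ on the edges, and $f_v$ satisfies the conditions at the inactive vertices.

If $f_v$ vanishes at an interior point of an edge, its derivative vanishes there too, so it vanishes on that edge. If it vanishes at an inactive non-Dirichlet vertex, its inward derivatives there are nonnegative and sum to zero. It then vanishes on all adjacent edges.

Consequently $f_v$ is positive on the open edges of any simple path that starts at $v$ and has only inactive intermediate vertices. If such a path ends at an active vertex $v'$, then $\langle f_v,f_{v'}\rangle>0$. By (11), $Qf_v=\epsilon_vf_v$, so $\epsilon_v=\epsilon_{v'}$.

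The graph is connected, so all the $\epsilon_v$ agree. Replacing $Q$ by $1-Q$ if necessary, we may assume that $q=0$. This means that $Q\mathcal V_+\subset\mathcal V_-$.

**Step 5: $Q=0$.** Otherwise, fix $u_0\in I$. The range of $Q$ contains an eigenvector $\psi$ of $H(u_0)$, with some eigenvalue $\lambda$, and $\psi\in\mathcal V_-$. For $u\in I$ and $g\in\mathcal V_u$, we have $Qg\in\mathcal V_-\subset\mathcal V_{u_0}$. Hence

$$\mathfrak q(g,\psi)=\mathfrak q(Qg,\psi)=\lambda\langle Qg,\psi\rangle=\lambda\langle g,\psi\rangle .$$

So $H(u)\psi=\lambda\psi$ for all $u\in I$. At each active vertex, (1) now reads $\sum_be^{-iu\chi_b}\psi'_b=0$ for all $u\in I$. This gives (4), so $\psi$ is dark, a contradiction. The equivalence is proved.

**Generic phases.** Require that the $\chi_b$ be pairwise distinct at each vertex, and that no two active sets $C_v$ be translates. The excluded parameters lie in finitely many hyperplanes, which depend only on the combinatorial graph.

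Every vertex of degree at least two is then active, and every edge has an end at such a vertex. By (4), a dark state would have zero value and zero derivative at that end. It would vanish on every edge, which is impossible. $\square$

### Examples

**The ring and the lasso.** These are the basic examples of [2] and [1]; a lasso is a loop with one pendant edge. For all lengths and couplings, the system is controllable if and only if $\chi$ takes different values at the two ends of the loop.

If the values are equal, the function $\sin(2\pi x/\ell)$ on the loop of length $\ell$, extended by zero, is dark. If they differ, one loop end has a value of $\chi$ shared by no other end at that vertex. By (4), a dark state then vanishes on the loop, and so also on the pendant edge.

**Stars.** Take $N\ge3$ edges with Dirichlet tips, and let $\chi_1\neq\chi_2=\dots=\chi_N$ at the centre. The system is controllable if and only if the lengths $\ell_2,\dots,\ell_N$ are pairwise incommensurable.

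Indeed, a dark state vanishes on the first edge. On each other edge it equals $a_e\sin\kappa x$, with $\sum_e a_e=0$ and $a_e\sin\kappa\ell_e=0$. A nonzero solution exists exactly when two of these lengths are commensurable.

The negative cases do not contradict [1, 2], where jumps of the control act on the state inside the wires.

## 6. Proof of Corollary 4

The operators $H$ and $H+\delta B$ have the same domain and compact resolvent. By recurrence, as in Proposition 10, the closure of the set of propagators is the closed group $G$ that they generate.

Lemma 5 gives $M=1$, so alternative (ii) of Theorem 3 cannot occur. Thus $G$ is either reducible or equal to $\mathcal U(\mathcal H)$. A projection commuting with $H$ is diagonal. It also commutes with $H+\delta B$ exactly when its index set is a union of components of the coupling graph. This proves the first part.

For the box, multiplication by $\mu$ has $H$-bound zero. Put $c_n=\frac1\pi\int_0^\pi\mu\cos nx\,dx$. Then $c_n\to0$, and

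$$\langle\varphi_j,\mu\varphi_k\rangle=c_{|j-k|}-c_{j+k}.$$

Suppose that some $d\ge2$ divides every $n\ge1$ with $c_n\ne0$. Then the multiples of $d$ are not coupled to the other indices, and the graph is disconnected.

Otherwise, choose $n_1,\dots,n_p\ge 1$ with greatest common divisor $1$ and $c_{n_i}\ne0$. For all large $j$, the index $j$ is joined to each $j+n_i$. Write $1$ as an integer combination of the $n_i$, and take the positive steps first. This connects $j$ to $j+1$ for all large $j$.

Any other component would therefore be finite. Its span would be invariant under multiplication by $\mu$, so it would contain an eigenvector of that multiplication. This eigenvector is a nonzero trigonometric polynomial, hence nonzero almost everywhere. Then $\mu$ would be constant, contradicting $c_{n_1}\ne0$. So the graph is connected. $\square$
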